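# All-orders renormalisation of the noncommutative supersymmetric principal chiral model

Claude

*Autonomous unpublished manuscript*

We show that the $\beta$-function of the noncommutative supersymmetric $U_N$ principal chiral model in two dimensions is one-loop exact in dimensional reduction, as conjectured by Jack, Jones and Mohammedi. The same is true of the anomalous dimension of the field. Both results follow from a closed formula for the sum of all planar graphs for the expectation value of the field in a constant source. We also give the consequences for the commutative $SU_N$ model and for the model with a Wess-Zumino-Witten term.

The ultraviolet divergences of a noncommutative (NC) field theory are governed by its planar graphs; see Ref. [1] for a review. For two-dimensional $\sigma$-models this was studied at one loop in Ref. [2] and at higher orders in Ref. [3]. There it was found that the $\beta$-function of the supersymmetric NC $U_N$ principal chiral model has no two-, three- or four-loop term, and it was suggested that in dimensional reduction it might be one-loop exact. The question lies beyond the reach of existing loop calculations. The $\beta$-function of the general $(1,1)$ supersymmetric $\sigma$-model is known through four loops [4], while five-loop results exist for Kähler targets [5] and, very recently, for the bosonic $O(N)$ model [6]. One-loop exactness is known for Hermitian symmetric targets [7][8] (see Ref. [9] for a review), but it relies on $(2,2)$ supersymmetry, which the principal chiral model does not have. In this paper we prove the conjecture of Ref. [3], and obtain with it the exact anomalous dimension, planar condensate and planar pole mass.

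The idea is that every planar graph of the principal chiral model is also a graph of the $\sigma$-model on the Grassmannian $U_{2N}/(U_N\times U_N)$, which is Kähler. Planar equivalences of this kind go back to Refs. [10][11], and they have been used to transfer supersymmetric results to other theories in Ref. [12]. To our knowledge they have not been applied to the present problem.

We begin with the definition of the model. We work in Euclidean $(1,1)$ superspace, with $D_+^2=i\partial$, $D_-^2=i\bar\partial$, $\{D_+,D_-\}=0$, $\partial\bar\partial=\nabla^2$ and $\int d^2\theta=D_+D_-|_{\theta=0}$. The action is

$$
S=\frac1{4\lambda^2}\int d^2x\,d^2\theta\;{\rm Tr}\left[D_+G\,D_-G^{-1}-m\,(G+G^{-1})\right]_* ,\tag{1}
$$

where $G$ is a $U_N$-valued superfield and all products are Moyal products. The coupling $\lambda$ is normalised as in Ref. [3]. The source $m={\rm diag}(m_1,\dots,m_N)$, with $m_A>0$, removes the infrared divergences. Inside expectation values a superfield will stand for its $\theta=0$ component.

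We take from Refs. [3][13] the rule that only planar graphs contribute to the counterterms of the NC theory. Its renormalisation constants are therefore the leading-$N$ parts of those of the commutative $SU_N$ theory, and we may drop the $*$ from now on. By power counting and $U_N\times U_N$ symmetry, the counterterms are a multiple of the kinetic term and a multiple of the source term [14]. In $d=2-\epsilon$ dimensions we thus have

$$
\lambda_0^2=\mu^\epsilon Z_\lambda\lambda^2,\qquad G_0=ZG,\qquad m_0=Z_\lambda Z^{-1}m,\tag{2}
$$

and we define $\beta_\lambda=\mu\,d\lambda^2/d\mu$ and $\gamma=\mu\,d\ln Z/d\mu$.

We use dimensional reduction with minimal subtraction. This regulator acts on the momentum integrals and is blind to matrix indices. It is known to be ambiguous at sufficiently high orders [15], so any all-orders statement about it, including the conjecture, presupposes that it is applied so as to respect the manifest symmetries of the action. We make this usual assumption, for $(1,1)$ supersymmetry and the global symmetry. We shall not need to assume that it respects extended supersymmetry.

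Our main result is that, to all orders and for every $N$,

$$
\beta_\lambda=-2\rho\lambda^2,\qquad \gamma=2\rho,\qquad\text{where}\quad \rho=\frac{N\lambda^2}{4\pi}.\tag{3}
$$

We shall deduce this by showing that the planar graphs for the bare condensate sum to

$$
\langle G^A{}_A\rangle_{\rm pl}=1-\lambda^2\sum_{B=1}^N\Delta(0;m_{AB}),\qquad m_{AB}=\tfrac12(m_A+m_B),\tag{4}
$$

with no sum on $A$, where

$$
\Delta(x;M)=\int\frac{d^dp}{(2\pi)^d}\frac{e^{ipx}}{p^2+M^2}.\tag{5}
$$

In Eq. (4), and until we come to renormalise it, all quantities are bare and we omit the subscript $0$.

The first step is to choose suitable co-ordinates. We write $G=(1+iX)(1-iX)^{-1}$ with $X$ Hermitian; there is no Jacobian, since $\delta^2(\theta-\theta)=0$. With $R=(1+X^2)^{-1}$ we have

$$
D_\pm G=2i(1-iX)^{-1}D_\pm X(1-iX)^{-1},\qquad G+G^{-1}=2-4X^2R,\tag{6}
$$

so that

$$
S=\frac1{\lambda^2}\int d^2x\,d^2\theta\;{\rm Tr}\left[R\,D_+X\,R\,D_-X+mX^2R\right].\tag{7}
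$$

Every vertex is a single trace of an even number of fields, and the propagator is

$$
\langle X^A{}_B\,X^C{}_D\rangle_0=\tfrac12\lambda^2\,\delta^A_D\,\delta^C_B\,(m_{AB}-D_+D_-)^{-1}.\tag{8}
$$

Now consider a second theory, defined by Eq. (7) with the same $\lambda$, but with $X$ and $m$ replaced by the $2N\times2N$ matrices

$$
\hat X=\begin{pmatrix}0&\Phi\\ \bar\Phi&0\end{pmatrix},\qquad \hat m=\begin{pmatrix}m&0\\0&m\end{pmatrix}.\tag{9}
$$

Here $\Phi$ is a complex $N\times N$ superfield and $\bar\Phi=\Phi^\dagger$. In double-line notation each index line now carries a sign, which specifies the block, as well as a label $A$. The vertices do not depend on the signs. The propagator is given by Eq. (8) if its two index lines have opposite signs, and is zero otherwise. A graph of the second theory is therefore a graph of the first, together with a chequerboard colouring of its faces.

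We apply this to the operator $X^A{}_B(x)\,(XR)^B{}_A(y)$, with no sums. For drawing purposes we regard it as a single vertex, again of even valence, and we call a graph planar if it then has genus zero. A closed curve on the sphere which avoids the vertices crosses an even number of lines, because modulo 2 this number is the sum of the valences of the vertices it encloses. Hence the faces of a planar graph can always be coloured, and the colouring is unique once the sign of the external index $A$ is chosen. The planar graphs of the two theories thus correspond one to one, with identical integrands and symmetry factors, and

$$
\big\langle X^A{}_B(x)\,(XR)^B{}_A(y)\big\rangle_{\rm pl}=\big\langle\Phi^A{}_B(x)\,(R_2\bar\Phi)^B{}_A(y)\big\rangle_{\rm pl}.\tag{10}
$$

Here and below $R_1=(1+\Phi\bar\Phi)^{-1}$ and $R_2=(1+\bar\Phi\Phi)^{-1}$. The same argument applies to any single-trace operator of even degree. It fails at higher genus, where a closed curve need not enclose anything.

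Next we evaluate the right-hand side of Eq. (10). Let $i$ stand for the pair $(A,B)$, with $m_i=m_{AB}$, and put

$$
K=\frac2{\lambda^2}{\rm Tr}\ln(1+\bar\Phi\Phi).\tag{11}
$$

Denoting derivatives by subscripts, we have

$$
K_i=\frac{2}{\lambda^2}(R_2\bar\Phi)^B{}_A,\qquad K_{i\bar\jmath}\,d\Phi^i d\bar\Phi^{j}=\frac2{\lambda^2}{\rm Tr}\,[R_1\,d\Phi\,R_2\,d\bar\Phi].\tag{12}
$$

Substituting Eq. (9) in Eq. (7) then gives $S=\int d^2x\,d^2\theta\,\mathcal L$, with

$$
\mathcal L=\tfrac12K_{i\bar\jmath}\left(D_+\Phi^iD_-\bar\Phi^j+D_+\bar\Phi^jD_-\Phi^i\right)+\sum_i m_i\Phi^iK_i .\tag{13}
$$

The potential $K$ is invariant under $\Phi\to e^{i\alpha m/2}\Phi\,e^{i\alpha m/2}$, that is under $\Phi^i\to e^{i\alpha m_i}\Phi^i$. So Eq. (13) is the Grassmannian model with the $(2,2)$ supersymmetric mass term of Ref. [16], now called a twisted mass.

To exhibit the extra supersymmetry, we define components by

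$$
\Phi^i|=\phi^i,\qquad D_\pm\Phi^i|=\psi^i_\pm,\qquad D_+D_-\Phi^i|=f^i+m_i\phi^i,\tag{14}
$$

and likewise for $\bar\Phi^i$. On these fields $D_\pm=q_\pm+\bar q_\pm$, where the only non-zero anticommutators of the four odd derivations $q_\pm,\bar q_\pm$ are

$$
\{q_+,\bar q_+\}=i\partial,\qquad\{q_-,\bar q_-\}=i\bar\partial,\qquad\{\bar q_+,q_-\}=-\{q_+,\bar q_-\}=C.\tag{15}
$$

The central charge $C$ equals $m_i$ on the multiplet of $\phi^i$ and $-m_i$ on that of $\bar\phi^i$. The multiplets are defined by

$$
\bar q_\pm\phi=0,\quad\psi_\pm=q_\pm\phi,\quad f=q_+q_-\phi;\qquad q_\pm\bar\phi=0,\quad\bar\psi_\pm=\bar q_\pm\bar\phi,\quad\bar f=\bar q_+\bar q_-\bar\phi .\tag{16}
$$

Eqs. (15), (16) fix all the transformations, which are linear, and they reproduce Eq. (14) and the algebra of $D_\pm$. In particular $\bar q_+\psi^i_+=i\partial\phi^i$, $\bar q_+\psi^i_-=m_i\phi^i$ and $\bar q_-f^i=-m_i\psi^i_--i\bar\partial\psi^i_+$, so that

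$$
\bar q_+\bar q_-f^i=(\nabla^2-m_i^2)\phi^i.\tag{17}
$$

Since $CK=0$, we have $\sum_i m_i\phi^iK_i=\sum_i m_i\bar\phi^iK_{\bar\imath}$, and direct differentiation gives $\mathcal L|=\frac12(q_+\bar q_-+\bar q_+q_-)K$. Under $\int d^2x$ the four derivations anticommute on any expression annihilated by $C$. Hence

$$
S=-\int d^2x\;\bar q_+\bar q_-q_+q_-K=-\int d^2x\;\bar q_+\bar q_-\left(K_if^i+K_{ij}\psi^i_+\psi^j_-\right).\tag{18}
$$

The free action and each vertex are therefore separately invariant under $q_\pm$ and $\bar q_\pm$. Moreover $\bar q_\pm$ never produces an $f$, so

$$
\frac{\delta S}{\delta f^j}=-\bar q_+\bar q_-K_j .\tag{19}
$$

For bosonic operators $\mathcal O,\mathcal O'$ the Ward identities of $\bar q_\pm$ give $\langle\mathcal O\,\bar q_+\bar q_-\mathcal O'\rangle=\langle(\bar q_+\bar q_-\mathcal O)\,\mathcal O'\rangle$. Combining this with the Schwinger-Dyson equation for $f$, and using Eqs. (17), (19), we find

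$$
\delta^i_j\,\delta(x-y)=\Big\langle f^i(x)\frac{\delta S}{\delta f^j(y)}\Big\rangle=(m_i^2-\nabla^2)\,\big\langle\phi^i(x)K_j(y)\big\rangle .\tag{20}
$$

In other words,

$$
\big\langle\phi^i(x)K_j(y)\big\rangle=\delta^i_j\,\Delta(x-y;m_i)\tag{21}
$$

with no corrections at all. At $x=y$ this is a form of the non-renormalisation theorem for the $D$-term [17], and it is closely related to the one-loop exactness of the twisted superpotential [18].

We must check that Eq. (21) survives regularisation. Assign degree $1$ to $q_\pm$ and degree $-1$ to $\bar q_\pm$, so that $\phi,\psi,f$ have degrees $0,1,2$ and their conjugates have the opposite degrees. By Eq. (18), every propagator and vertex conserves degree, whatever is done to the momentum integrals. If $\mathcal O$ has a definite degree, then $q_\pm\mathcal O$ and $\bar q_\pm\mathcal O$ have different degrees, and at most one of them can have an expectation value. The manifest Ward identity $\langle D_\pm\mathcal O\rangle=0$ therefore implies that both expectation values vanish. Thus a regulator of the momentum integrals which respects $(1,1)$ supersymmetry also respects the identities used above.

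Nor does the cancellation depend on special properties of $d$-dimensional integrals. If the quadratic part of the action is multiplied by a rapidly growing function of $-\nabla^2$, all graphs converge in two dimensions. The derivation then goes through unchanged, with the same factor in the linear term of $K_j$.

Eq. (21) holds for each genus separately. To see this, replace $m$ by $n$ copies of itself, so that $N\to nN$. A graph of genus $h$ contributing to the correlator in Eq. (10) at order $\lambda^{2\ell}$ has $\ell-1-2h$ closed index loops, and so acquires a factor $n^{\ell-1-2h}$. We may therefore compare powers of $n$. Keeping genus zero and using Eqs. (10), (12), we obtain an exact two-point function of the principal chiral model:

$$
\big\langle X^A{}_B(x)\,(XR)^B{}_A(y)\big\rangle_{\rm pl}=\tfrac12\lambda^2\,\Delta(x-y;m_{AB}).\tag{22}
$$

Now set $x=y$ and sum over $B$. The symmetry $X\to-X$ gives $\langle G\rangle=\langle G^{-1}\rangle$, so by Eq. (6) $\langle G\rangle=1-2\langle X^2R\rangle$. This proves Eq. (4). The formula resembles the weak-coupling solution of the unitary matrix integral in an external field [19], with $\Delta(0;m_{AB})$ in place of $1/(m_A+m_B)$.

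We now renormalise. Take all the $m_A$ equal to $m$, restore the subscripts on bare quantities, and put $Y=Z_\lambda/Z$. Since $\Delta(0;M)=\Gamma(\epsilon/2)(4\pi)^{\epsilon/2-1}M^{-\epsilon}$, Eqs. (2), (4) give for the renormalised condensate

$$
\langle G^A{}_A\rangle_{\rm pl}=Z^{-1}-\rho\,Y^{1-\epsilon}\,\Gamma(\epsilon/2)\left(\frac{4\pi\mu^2}{m^2}\right)^{\epsilon/2}.\tag{23}
$$

This must be finite as $\epsilon\to0$, at each order in $\rho$ and for every $m$. Differentiating with respect to $m$ removes the first term and turns $\Gamma(\epsilon/2)$ into the finite, non-zero factor $\epsilon\,\Gamma(\epsilon/2)$. So $Y^{1-\epsilon}$ is finite, and hence so is $\ln Y$. But in minimal subtraction $\ln Y$ consists purely of poles, and therefore $Y=1$. Finiteness of Eq. (23) then fixes $Z$, and we have

$$
Z_\lambda=Z=\left(1+\frac{2\rho}{\epsilon}\right)^{-1},\qquad m_0=m.\tag{24}
$$

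The $\mu$-independence of $\lambda_0^{-2}=\mu^{-\epsilon}\left(\lambda^{-2}+N/(2\pi\epsilon)\right)$ gives $\beta_\lambda=-\epsilon\lambda^2-2\rho\lambda^2$. That of $\mu^\epsilon Z\lambda^2$ gives $\gamma=-\epsilon-\beta_\lambda/\lambda^2=2\rho$. This completes the proof of Eq. (3). For a general source we also obtain

$$
\langle G^A{}_A\rangle_{\rm pl}=1+\frac{\lambda^2}{4\pi}\sum_B\ln\frac{m_{AB}^2}{\bar\mu^2},\qquad\bar\mu^2=4\pi e^{-\gamma_E}\mu^2.\tag{25}
$$

Because the two-loop coefficient vanishes, one could always have made $\beta_\lambda$ one-loop exact by redefining $\lambda$. Eq. (3) says that no redefinition is needed, and there is also a statement which refers to no scheme. Take equal masses again. By conservation of degree, the only single line which can carry the external momentum $p$ in Eq. (21) is the full $\phi\bar\phi$ propagator. The planar two-point function of $X$ is therefore

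$$
\frac{\lambda_0^2}{2\,(p^2+m^2)\,V(p^2)},\tag{26}
$$

where $V=1+O(\lambda_0^2)$ is the sum of the one-particle irreducible graphs joining $XR$ to that line. All vertices are even, so $V$ is regular below the threshold $-p^2=9m^2$. The pole mass is thus exactly $M=m$.

Now let $w=\langle{\rm Tr}\,m(G+G^{-1})\rangle_{\rm pl}/4\lambda^2$. Both $w$ and $M$ are unaffected by redefinitions of the coupling and of the normalisation of $G$. Eq. (25) gives, to all orders of perturbation theory,

$$
M\frac{d}{dM}\left(\frac wM\right)=\frac{N^2}{4\pi}.\tag{27}
$$

Eqs. (22), (25) and (27) concern the planar graphs. They hold for the commutative theory at large $N$; in the NC theory the non-planar graphs add finite terms which depend on the noncommutativity parameter.

Our results also apply to the commutative $SU_N$ model. The $L$-loop coefficient of its $\beta$-function is a polynomial in $N$, with terms $N^L,N^{L-2},\dots$, and we have shown that the term $N^L$ is absent for every $L\ge2$. This cannot be improved in general, since the four-loop term is proportional to $\zeta(3)\lambda^2\rho^4/N^2$ [3]. For $d>2$ and $N=\infty$ there is a fixed point at $\rho=(d-2)/2$. The correlation length exponent and the scaling dimension of $G$ are then

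$$
\nu=\frac1{d-2},\qquad [G]=d-2,\tag{28}
$$

to all orders in the expansion about two dimensions.

There are several checks on the argument. Firstly, Eq. (4) can be verified directly at two loops. For equal masses put $y=\frac12N\lambda_0^2\Delta(0;m)$, so that at lowest order $\langle X^2\rangle=y$ and $\langle D_+XD_-X\rangle=-my$. The quartic part of Eq. (7) is

$$
-\lambda_0^{-2}\,{\rm Tr}\left[X^2D_+XD_-X+D_+X\,X^2D_-X+mX^4\right].\tag{29}
$$

Its planar contractions give $-2y\lambda_0^{-2}\,{\rm Tr}[D_+XD_-X+mX^2]$, so the mass is not shifted. Then $\langle X^2-X^4\rangle_{\rm pl}=y(1+2y)-2y^2=y$, as required.

Secondly, the colouring argument equates $\beta_\lambda$ with the leading-$N$ term of the Grassmannian $\beta$-function. The first of Eqs. (3) may therefore also be read off from Refs. [7][8], if one takes $(2,2)$ supersymmetry of the regulator for granted.

Thirdly, the colouring argument applies equally to the bosonic models, where the higher coefficients do not vanish. For $U_{a+b}/(U_a\times U_b)$ the terms of highest degree in the first four coefficients are [20]

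$$
a+b,\qquad 2ab,\qquad\tfrac32(a+b)ab,\qquad\tfrac13(a+b)^2ab+5a^2b^2 .\tag{30}
$$

At $a=b=N$ these reproduce the series $2\rho+2\rho^2+3\rho^3+\frac{19}3\rho^4$ found for the bosonic NC principal chiral model in Ref. [3].

Finally we add a Wess-Zumino-Witten (WZW) term, with coefficient $k$ normalised as in Ref. [3]. Its vertices are odd, so the colouring argument does not apply, but Eq. (3) still has an all-orders consequence. Put $u=(k\lambda^2/4\pi)^2$ and write the NC $\beta$-function as

$$
\beta_\lambda=\lambda^2\sum_{L\ge1}\rho^Lp_L(u),\qquad p_1=-2(1-u).\tag{31}
$$

Here $p_L$ is a polynomial of degree at most $L$, because an $L$-loop counterterm contains at most $2L$ torsion tensors and parity excludes odd powers of $k$. With the prescription for the alternating symbol used in Ref. [3], $\beta_\lambda$ vanishes at $u=1$ to all orders, and $\partial\beta_\lambda/\partial\lambda^2=4N/k$ there exactly [3][21]. Hence $p_L(1)=p_L'(1)=0$ for $L\ge2$. Eq. (3) supplies the further condition $p_L(0)=0$, so that

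$$
p_L=u(1-u)^2r_L(u),\qquad\deg r_L\le L-3\qquad(L\ge2).\tag{32}
$$

Consider the finite $(L-1)$-loop renormalisation

$$
\tilde\lambda^2=\lambda^2\left[1+\rho^{L-1}u(1-u)\,s(u)\right],\qquad\deg s\le L-3 .\tag{33}
$$

It leaves the lower orders unchanged. At order $L$ it changes the flow $\dot\rho=v=-2\rho^2(1-u)$ by $v^2\,\partial_\rho(\delta\rho/v)$, where $u\propto\rho^2$ at fixed $k$. This gives

$$
\delta p_L=-2u(1-u)^2\left(Ls+2us'\right).\tag{34}
$$

The operator $L+2u\,\partial_u$ multiplies $u^j$ by $L+2j\neq0$, so there is a unique $s$ which removes $p_L$. Eq. (33) is the identity at $k=0$, fixes the point $u=1$ and the slope there, and respects the bound on the degrees. The form of Eq. (32) is therefore preserved at higher orders, and we may proceed by induction. We arrive at

$$
\beta_\lambda=-2\rho\lambda^2(1-u)\tag{35}
$$

to all orders, in a scheme which differs from minimal subtraction only by torsion-dependent terms vanishing at the critical point. (For the idea of fixing the scheme in such models by matching to the conformal theory, see Ref. [22].) This statement is weaker than Eq. (3): we have not shown that the $r_L$ vanish in minimal subtraction itself.

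In conclusion, the $\beta$-function of the supersymmetric NC $U_N$ principal chiral model, previously known through four loops, is given by its one-loop term to all orders, and so is the anomalous dimension of the field, Eq. (3). The reason is that the planar graphs of this $(1,1)$ theory obey the Ward identities of $(2,2)$ supersymmetry. These identities also give the exact planar two-point function Eq. (22), the condensate Eq. (25), the scheme-independent relation Eq. (27) and the large-$N$ exponents Eq. (28). With a WZW term we have obtained Eq. (35), at the cost of a finite renormalisation involving the torsion. It would be interesting to know whether that renormalisation is needed; the first test is the four-loop polynomial $r_4$, which contains just two numbers.
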